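\documentclass[11pt]{amsart}

\usepackage{amssymb,hyperref,tikz}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{proposition}{Proposition}
  \newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
  \newtheorem{ex}{Example}
  \newtheorem{rem}{Remark}

\newcommand{\Her}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\glnc}{\mathrm{GL}(n,\CC)}
\newcommand{\coneho}{\mathcal{C}_{\mathrm{Horn}}}
\newcommand{\conekt}{\mathcal{C}_{\mathrm{KT}}}
\newcommand{\coneb}{\mathcal{C}_{\B}}
\newcommand{\ctrop}{\mathcal{C}_{\T}^\circ}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The tropical and multiplicative Horn cones]{An elementary proof that the tropical and multiplicative Horn cones coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

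\begin{abstract}
Alekseev, Podkopaeva and Szenes showed that the logarithmic singular values of two matrices and their product obey the same constraints as the maximal weights of multi-paths in two planar networks and their concatenation. We prove this using only linear algebra and calculus. The new ingredient is a differential inequality which shows that the solution set of the multiplicative Horn problem is invariant under dilations. The theorems of Klyachko and of Knutson--Tao are not used, and both follow as corollaries.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The additive problem}\label{additive}
Let $\Her$ be the space of Hermitian $n\times n$ matrices. For $K\in\Her$, let $l_k(K)$ be the sum of the $k$ largest eigenvalues of $K$, and put $l=(l_1,\dots,l_n)$. The Horn problem (see \cite{horn} and the survey \cite{fulton}) asks for a description of the set
\[
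\coneho=\{(l(K_1),l(K_2),l(K_1+K_2));\ K_1,K_2\in\Her\}\subset\R^{3n}.
\]

A \emph{hive} is a triangular array of real numbers $h^k_i$, $0\le i\le k\le n$, with $h^0_0=0$, such that for $0<i\le k<n$
\begin{equation}\label{hive}
\begin{aligned}
h^{k+1}_{i}+h^{k}_{i-1}&\ \ge\ h^{k+1}_{i-1}+h^{k}_{i},\\
h^{k+1}_{i}+h^{k}_{i}&\ \ge\ h^{k+1}_{i+1}+h^{k}_{i-1},\\
h^{k}_{i}+h^{k}_{i-1}&\ \ge\ h^{k+1}_{i}+h^{k-1}_{i-1}.
\end{aligned}
\end{equation}
The \emph{boundary} of a triangular array is the point $(r,s,t)\in\R^{3n}$ read off its three sides:
\[
r_k=h^k_0,\qquad s_k=h^n_k-h^n_0,\qquad t_k=h^k_k .
\]
We write $\conekt$ for the set of boundaries of hives.

\begin{theorem}[Knutson--Tao \cite{KT}]\label{knutao}
$\coneho=\conekt$.
\end{theorem}

\subsection{The multiplicative problem}\label{multiplicative}
For $A,C\in\glnc$, put
\[
l^\B(A)=l\bigl(\tfrac12\log AA^*\bigr),\qquad
H_\B(A,C)=\bigl(l^\B(A),l^\B(C),l^\B(AC)\bigr).
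\]
Let $\B$ be the group of complex upper-triangular matrices with positive diagonal. The multiplicative counterpart of $\coneho$ is
\[
\coneb=\{H_\B(A,C);\ A,C\in\B\}.
\]

\begin{theorem}[Klyachko \cite{Klyachko}]\label{klyachko}
$\coneb=\coneho$.
\end{theorem}

Klyachko's proof uses harmonic analysis on symmetric spaces. Later proofs use the linearization of Poisson actions \cite{amw}, or stability of configurations at infinity together with a fixed point theorem \cite{klm}.

\subsection{Planar networks}\label{planar}
The network $\Gamma_0$ of Figure~\ref{net} has $n$ horizontal lines, numbered from the bottom. Line $k$ runs from source $k$ on the left to sink $k$ on the right, and $k-1$ slanted edges descend from it to line $k-1$. For $1<k<n$, the $k$ arriving and the $k-1$ departing slanted edges alternate along line $k$. All edges are oriented from left to right. Gluing the sinks of one copy of $\Gamma_0$ to the sources of another gives the network $\Gamma_0\circ\Gamma_0$.

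\begin{figure}[ht]
\begin{tikzpicture}[xscale=1.15,yscale=0.95]
\foreach \k in {1,2,3,4}{
  \draw (0.5,\k) node[left]{$\k$} -- (8,\k) node[right]{$\k$};}
\foreach \x/\k in {2/4,4/4,6/4,3.2/3,5.2/3,4.4/2}{
  \draw (\x,\k) -- (\x+0.5,\k-1);
  \fill (\x,\k) circle (2pt);
  \fill (\x+0.5,\k-1) circle (2pt);}
\foreach \x/\y/\k/\j in {0.5/2/4/1,2/4/4/2,4/6/4/3,6/8/4/4,
  2.5/3.2/3/1,4.5/5.2/3/2,6.5/8/3/3,3.7/4.4/2/1,5.7/8/2/2,4.9/8/1/1}{
  \draw[ultra thick] (\x,\k) -- node[above]{\small$\gamma^{\k}_{\j}$} (\y,\k);}
\end{tikzpicture}
\caption{The network $\Gamma_0$ for $n=4$. The thick edges are the marked edges of Section~\ref{hivestonets}.}\label{net}
\end{figure}

A \emph{weighting} $w$ of a network assigns to each edge an element of $\T=\R\cup\{-\infty\}$. A \emph{$k$-path} $\alpha$ is a union of $k$ vertex-disjoint paths from sources to sinks, and $w(\alpha)$ is the sum of the weights of its edges. Let $m_k(w)$ be the maximum of $w(\alpha)$ over all $k$-paths, and put $m=(m_1,\dots,m_n)$. Two weightings $w_1,w_2$ of $\Gamma_0$ define a weighting $w_1\circ w_2$ of $\Gamma_0\circ\Gamma_0$. The tropical Horn cone is
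\[
\ctrop=\{(m(w_1),m(w_2),m(w_1\circ w_2));\ w_1,w_2\text{ weightings of }\Gamma_0\}\cap\R^{3n}.
\]

\subsection{Results and earlier work}
Our aim is a short, self-contained proof of the main theorem of \cite{aps}.

\begin{theorem}[Alekseev--Podkopaeva--Szenes]\label{main}
$\ctrop=\coneb$.
\end{theorem}

The proof in \cite{aps} relies on Theorem~\ref{klyachko}, Gelfand--Zeitlin integrable systems, Poisson--Lie linearization and the Duistermaat--Heckman theorem. One can also combine Theorems~\ref{knutao} and~\ref{klyachko} with the equality $\ctrop=\conekt$ of \cite{apsz}. For this second route, proofs of Theorem~\ref{knutao} without representation theory are available. Speyer \cite{speyer} uses Vinnikov curves and patchworking. Recently, Moitra, Postnikov and Woodruff \cite{mpw} gave a proof in which four axioms, including convexity, are verified for both Hermitian triples and honeycombs. Either way, Theorem~\ref{klyachko} is still needed to reach $\coneb$.

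The work closest to ours is Speyer's. He shows that $\coneb$ and $\conekt$ lie within bounded distance of each other. He also points out that his argument depends on Klyachko's theorem because the dilation invariance of $\coneb$ is not obvious. Our main contribution is a direct proof of this invariance.

\begin{theorem}\label{cone}
The set $\coneb$ is closed, and $\tau\coneb=\coneb$ for every $\tau>0$.
\end{theorem}

We measure the failure of $\tau(r,s,t)$ to lie in $\coneb$ by the minimum $f(\tau)$ of a trace, and show that locally $0\le f'\le cf$. Thus $f$ vanishes everywhere if it vanishes once. After this, errors that stay bounded as $\tau\to\infty$ can be ignored, and crude estimates are enough to prove
\begin{equation}\label{cycle}
\ctrop\subset\coneb\subset\conekt\subset\ctrop .
\end{equation}
No genericity assumptions, convexity theorems or volume computations are involved. Beyond textbook linear algebra and calculus, we quote only Lindstr\"om's lemma.

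The constructions behind \eqref{cycle} are adapted from earlier work. The first inclusion uses the tropical estimate of \cite{aps}, in the easy case where all phases are trivial. The second follows Speyer's idea that mixed determinants form an approximate hive; versions over valuation rings appear in \cite{kamnitzer,aw}, and the relation to exchange properties is discussed in \cite{branden}. The third inclusion was first proved in \cite{apsz}, and we use the same pair of networks. All three are proved in full below.

\subsection{The structure of the paper}
Section~\ref{sec:scaling} contains the proof of Theorem~\ref{cone}. In Section~\ref{sec:tropical} we establish the inclusions \eqref{cycle}. In Section~\ref{sec:comparison} we conclude Theorem~\ref{main}, and deduce Theorems~\ref{knutao} and~\ref{klyachko} by letting $\tau\to0$.

\section*{Index of notations}

\begin{center}
\renewcommand{\arraystretch}{1.25}
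\begin{tabular}{|l|p{0.52\textwidth}|l|}
\hline
$l$, $\coneho$ & sums of eigenvalues; the Horn cone & Section \ref{additive}\\ \hline
$\conekt$ & boundaries of hives & Section \ref{additive}\\ \hline
$l^\B$, $H_\B$, $\coneb$ & data of the multiplicative problem & Section \ref{multiplicative}\\ \hline
$m$, $\ctrop$ & data of the tropical problem & Section \ref{planar}\\ \hline
$F$, $f$ & the trace function and its minimum & Section \ref{variational}\\ \hline
$\Delta_k(A)$ & largest modulus of a $k\times k$ minor of $A$ & Section \ref{sec:tropical}\\ \hline
$\gamma^k_i$, $w_\mu$ & marked edges; weighting given by an array $\mu$ & Section \ref{hivestonets}\\ \hline
\end{tabular}
\end{center}

\section{Dilations in the multiplicative problem}\label{sec:scaling}

\subsection{Preliminaries}\label{prelim}
The map $l^\B$ is invariant under multiplication by unitary matrices on either side. Given $A,C\in\glnc$, the Gram--Schmidt process yields $A=A'u$ and $uC=C'v$, with $A',C'\in\B$ and $u,v$ unitary. Then $AC=A'C'v$, so $H_\B(A,C)=H_\B(A',C')$. Hence
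\[
\coneb=\{H_\B(A,C);\ A,C\in\glnc\},
\]
and we use this description from now on.

We have $l^\B_1(A)=\log\|A\|$ and $l^\B_n(A)=\log|\det A|$. So if a sequence $H_\B(A_j,C_j)$ converges, then a subsequence of $(A_j,C_j)$ converges to a pair of invertible matrices. Therefore $\coneb$ is closed.

\subsection{A minimization problem}\label{variational}
Let $r,s,t\in l(\Her)$ satisfy $r_n+s_n=t_n$; every point of $\coneb$ is of this form. The set
\[
\OO=\{K=(K_1,K_2,K_3)\in\Her^3;\ l(K_1)=r,\ l(K_2)=s,\ l(K_3)=t\}
\]
is a product of three unitary conjugacy classes, and so it is compact. For $\tau>0$ and $K\in\OO$, put
\[
g=e^{\tau K_1}e^{\tau K_2}e^{-\tau K_3},\qquad
F(\tau,K)=\Tr(gg^*)-n,\qquad
f(\tau)=\min_{K\in\OO}F(\tau,K).
\]

\begin{lemma}\label{zero}
We have $f(\tau)\ge0$, with equality if and only if $\tau(r,s,t)\in\coneb$.
\end{lemma}

\begin{proof}
Since $\det g=1$, the inequality of arithmetic and geometric means gives $F\ge0$, with equality exactly when $g$ is unitary. In that case, the identity $e^{\tau K_1}e^{\tau K_2}=ge^{\tau K_3}$ shows that
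\begin{equation}\label{realize}
H_\B(e^{\tau K_1},e^{\tau K_2})=\tau(r,s,t).
\end{equation}
Conversely, let $H_\B(A,C)=\tau(r,s,t)$. Take polar decompositions $A=ue^{\tau K_1}$, $C=e^{\tau K_2}v$ and $e^{\tau K_1}e^{\tau K_2}=ge^{\tau K_3}$, with $u,v,g$ unitary. Then $K\in\OO$ and $F(\tau,K)=0$.
\end{proof}

The next lemma is the key step. The idea that extremal configurations split into blocks goes back to Horn's study of the additive problem \cite{horn}.

\begin{lemma}\label{critical}
Suppose that $K$ minimizes $F(\tau,\cdot)$. Then the matrix
\[
P=e^{2\tau K_1}e^{\tau K_2}e^{-2\tau K_3}e^{\tau K_2}
\]
is Hermitian and positive definite. If $e^{p_1},\dots,e^{p_n}$ are its eigenvalues, then
\begin{equation}\label{values}
F(\tau,K)=\sum_{j=1}^n(e^{p_j}-1-p_j),\qquad
\tau\,\frac{\partial F}{\partial\tau}(\tau,K)=\sum_{j=1}^n p_j(e^{p_j}-1).
\end{equation}
\end{lemma}

\begin{proof}
First, let $M,N$ be Hermitian, and suppose that the function $u\mapsto\Tr(uMu^{-1}N)$ on the unitary group has a minimum at $u=1$. Differentiating gives $\Tr(\xi[M,N])=0$ for all skew-Hermitian $\xi$. Taking $\xi=[M,N]$, we see that $M$ and $N$ commute.

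Now put $X=e^{2\tau K_1}$, $Y=e^{\tau K_2}$ and $Z=e^{-2\tau K_3}$. The matrices
\[
P=X\cdot YZY\qquad\text{and}\qquad Q=YXY\cdot Z=YPY^{-1}
\]
both have trace $F+n$. Conjugating $K_1$, we find that $X$ commutes with $YZY$. Conjugating $K_3$, we find that $Z$ commutes with $YXY$. Thus $P$ and $Q$ are Hermitian and positive definite, $P$ commutes with $X$, and $Q$ commutes with $Z$. The equality $Q=Q^*$ reads $YPY^{-1}=Y^{-1}PY$. So $P$ commutes with $Y^2$, hence with its positive square root $Y$, and $Q=P$. It follows that $P$ commutes with $X,Y,Z$, and therefore with $K_1,K_2,K_3$.

Put $L=K_1+K_2-K_3$. The product rule applied to $\Tr(XYZY)$ gives
\[
\frac{\partial F}{\partial\tau}
=2\Tr(K_1P)+\Tr\bigl(K_2(P+P^*)\bigr)-2\Tr(K_3Q)=2\Tr(PL).
\]
Let $E$ be the eigenspace of $P$ with eigenvalue $e^p$. It is preserved by $K_1,K_2,K_3$. Taking the determinant of $P=XYZY$ on $E$, we obtain
\[
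p\dim E=2\tau\Tr(L|_E).
\]
Multiplying by $e^p$ and summing over the eigenspaces gives $\tau\,\partial F/\partial\tau=\sum_jp_je^{p_j}$. Finally, $F=\sum_j(e^{p_j}-1)$, and $\sum_jp_j=0$ because $\det P=1$. This proves \eqref{values}.
\end{proof}

\subsection{The differential inequality}

\begin{proof}[Proof of Theorem~\ref{cone}]
Closedness was shown in Section~\ref{prelim}. Let $(r,s,t)\in\coneb$, so that $f(1)=0$. By Lemma~\ref{zero}, it suffices to show that $f$ vanishes on every compact interval $J\subset(0,\infty)$ containing $1$.

Since $J\times\OO$ is compact, $\partial F/\partial\tau$ is bounded on it, and so $f$ is Lipschitz on $J$. The matrices $P^{\pm1}$ are bounded as well, so the numbers in Lemma~\ref{critical} satisfy $|p_j|\le R$ for some $R$ independent of $\tau\in J$. For $|p|\le R$, Taylor's formula gives
\begin{equation}\label{taylor}
0\le p(e^p-1)\le e^Rp^2\le 2e^{2R}(e^p-1-p).
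\end{equation}

Let $\tau$ be an interior point of $J$ at which $f$ is differentiable, and let $K$ minimize $F(\tau,\cdot)$. The function $F(\cdot,K)-f$ is nonnegative and vanishes at $\tau$, so $f'(\tau)=\frac{\partial F}{\partial\tau}(\tau,K)$. By \eqref{values} and \eqref{taylor},
\[
0\le f'\le cf\quad\text{almost everywhere on }J,\qquad c=2e^{2R}/\min J .
\]
A Lipschitz function is the integral of its derivative. Hence $f$ is nondecreasing and $e^{-c\tau}f(\tau)$ is nonincreasing on $J$. As $f\ge0$ and $f(1)=0$, the first fact gives $f=0$ for $\tau\le1$, and the second gives $f=0$ for $\tau\ge1$.
\end{proof}

\begin{ex}
Let $n=2$ and $r_2=s_2=t_2=0$. Then $f(\tau)=2\cosh(2\tau d)-2$, where $d$ is the distance from $t_1$ to the interval $[\,|r_1-s_1|,\,r_1+s_1]$. The numbers $p_1,p_2$ are $\pm2\tau d$.
\end{ex}

\section{The tropical analysis}\label{sec:tropical}

In this section we prove the inclusions \eqref{cycle}. For $A\in\glnc$, let $\Delta_k(A)$ be the largest modulus of a $k\times k$ minor of $A$, with $\Delta_0(A)=1$. These minors are the entries of the matrix $\Lambda^kA$, whose operator norm is $\exp l^\B_k(A)$ by the singular value decomposition. Hence
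\begin{equation}\label{minors}
0\le l^\B_k(A)-\log\Delta_k(A)\le\log\binom nk .
\end{equation}

\subsection{From networks to matrices}

\begin{proposition}\label{TB}
$\ctrop\subset\coneb$.
\end{proposition}

\begin{proof}
Let $w$ be a weighting of $\Gamma_0$ or of $\Gamma_0\circ\Gamma_0$ with $m(w)\in\R^n$. Let $M_\tau(w)$ be the matrix whose $(i,j)$ entry is the sum of $e^{\tau w(\alpha)}$ over the paths $\alpha$ from source $i$ to sink $j$, where $e^{-\infty}=0$. Lindstr\"om's lemma \cite{lindstrom} states that the $k\times k$ minor of $M_\tau(w)$ with rows $I$ and columns $J$ is the sum of $e^{\tau w(\alpha)}$ over the $k$-paths with sources $I$ and sinks $J$. If $N_k$ is the number of all $k$-paths, then
\[
e^{\tau m_k(w)}\le\Delta_k(M_\tau(w))\le N_k\,e^{\tau m_k(w)}.
\]
So $M_\tau(w)$ is invertible, and $\tau^{-1}l^\B(M_\tau(w))\to m(w)$ as $\tau\to\infty$, by \eqref{minors}. Since $M_\tau(w_1\circ w_2)=M_\tau(w_1)M_\tau(w_2)$, every point of $\ctrop$ has the form
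\[
\lim_{\tau\to\infty}\tau^{-1}H_\B\bigl(M_\tau(w_1),M_\tau(w_2)\bigr).
\]
This limit lies in $\coneb$ by Theorem~\ref{cone}.
\end{proof}

\subsection{From matrices to hives}
Let $G_1,G_2,G_3\in\glnc$, and give the columns of $G_a$ the color $a$. A list of $n$ of these colored columns, with repetitions allowed, has \emph{type} $v=(v_1,v_2,v_3)$ if $v_a$ of its members have color $a$. Let $D(v)$ be the maximum of $|\det S|$ over the lists $S$ of type $v$. The columns of each color span $\CC^n$, so a basis of any type can be chosen one vector at a time. Thus $D(v)>0$. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of $\mathbb Z^3$.

\begin{lemma}\label{exchange}
Let $v\in\mathbb Z_{\ge0}^3$ have sum $n-2$, and let $\{a,b,c\}=\{1,2,3\}$. Then
\[
D(v+2\epsilon_a)\,D(v+\epsilon_b+\epsilon_c)\le
n^2\,D(v+\epsilon_a+\epsilon_b)\,D(v+\epsilon_a+\epsilon_c).
\]
\end{lemma}

\begin{proof}
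Choose lists $S$ and $T$ attaining the first and the second maximum on the left. Let $x_1,\dots,x_{v_a+2}$ be the members of $S$ of color $a$, and let $y_1,\dots,y_{n-v_a}$ be the members of $T$ of colors $b$ and $c$. These $n+2$ vectors satisfy a nontrivial relation
\[
\sum_i\xi_ix_i=\sum_j\eta_jy_j=:z .
\]
The $y_j$ are independent, so some $\xi_i$ is nonzero. After renumbering and rescaling, $\xi_1=1$ and $|\xi_i|\le1$ for all $i$. Write $S[x\to y]$ for the list $S$ with its member $x$ replaced by $y$. By multilinearity,
\begin{align*}
\det S&=\det S[x_1\to z]=\sum_j\eta_j\det S[x_1\to y_j],\\
\eta_j\det T&=\det T[y_j\to z]=\sum_i\xi_i\det T[y_j\to x_i].
\end{align*}
Therefore
\[
\det S\,\det T=\sum_{i,j}\xi_i\,\det S[x_1\to y_j]\,\det T[y_j\to x_i].
\]
There are at most $n^2$ terms. In each of them, the two lists have the types $v+\epsilon_a+\epsilon_b$ and $v+\epsilon_a+\epsilon_c$, in some order.
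\end{proof}

In terms of the differences $\mu^k_i=h^k_i-h^k_{i-1}$, the first two lines of \eqref{hive} are the \emph{interlacing inequalities}
\begin{equation}\label{interlace}
\mu^{k+1}_i\ge\mu^k_i\ge\mu^{k+1}_{i+1},\qquad 0<i\le k<n.
\end{equation}

\begin{proposition}\label{BKT}
$\coneb\subset\conekt$.
\end{proposition}

\begin{proof}
Let $(r,s,t)\in\coneb$. By Theorem~\ref{cone}, for each $\tau\ge1$ there are $A,C$ with $H_\B(A,C)=\tau(r,s,t)$. Take $(G_1,G_2,G_3)=(1,A,AC)$, and put
\[
h^k_i(\tau)=\tau^{-1}\log D(n-k,\,k-i,\,i).
\]
Expanding along columns of the identity matrix, after factoring out $A$ in the last case, we find
\begin{gather*}
D(n-k,k,0)=\Delta_k(A),\qquad D(n-k,0,k)=\Delta_k(AC),\\
D(0,n-k,k)=|\det A|\,\Delta_k(C).
\end{gather*}
So $h^0_0(\tau)=0$, and by \eqref{minors} the boundary of $h(\tau)$ is $(r,s,t)+O(1/\tau)$.

Apply Lemma~\ref{exchange} with $v=(n-k-1,\,k-i,\,i-1)$ and $a=2,3,1$. This gives the three inequalities \eqref{hive} for $h(\tau)$, in that order, up to an error of at most $2\tau^{-1}\log n$. In particular, \eqref{interlace} holds up to this error, so the differences along every row are bounded in terms of those along row $n$. Since the boundary is bounded, the whole array $h(\tau)$ stays bounded as $\tau\to\infty$. Any limit point is a hive with boundary $(r,s,t)$.
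\end{proof}

\subsection{From hives to networks}\label{hivestonets}
We mark $k$ edges $\gamma^k_1,\dots,\gamma^k_k$ on line $k$ of $\Gamma_0$, as in Figure~\ref{net}. For $i<k$, the edge $\gamma^k_i$ ends where the $i$th departing slanted edge begins, and $\gamma^k_k$ ends at the sink. The first marked edge on a path from source $k$ is $\gamma^k_1$. If $i<k$, then the marked edge following $\gamma^k_i$ on a path is either $\gamma^k_{i+1}$ or $\gamma^{k-1}_i$.

For a real array $\mu=(\mu^k_i)_{1\le i\le k\le n}$, define a weighting $w_\mu$ by
\[
w_\mu(\gamma^k_i)=\mu^k_i-\mu^{k-1}_i\quad(i<k),\qquad w_\mu(\gamma^k_k)=\mu^k_k,
\]
and $w_\mu=0$ on unmarked edges. It depends linearly on $\mu$, and the weights of the marked edges with lower index $i$ add up to $\mu^n_i$. The next lemma is a continuous form of Greene's theorem \cite{greene} for the reading word of a tableau; compare \cite[Theorem 3]{apsz}.

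\begin{lemma}\label{greene}
If $\mu$ satisfies \eqref{interlace}, then $m_j(w_\mu)=\mu^n_1+\dots+\mu^n_j$ for $1\le j\le n$.
\end{lemma}

\begin{proof}
For $i=1,\dots,j$, take the path that follows line $n-j+i$ through $\gamma^{n-j+i}_i$ and then descends through the edges $\gamma^k_i$ to sink $i$. These paths are disjoint, and their marked edges are exactly the $\gamma^k_i$ with $i\le j$. So they form a $j$-path of weight $\mu^n_1+\dots+\mu^n_j$.

For the upper bound, put $\theta=\mu^n_j$ and write $\mu=\beta+\delta$, where
\[
\beta^k_i=\min(\mu^k_i,\theta),\qquad \delta^k_i=\max(\mu^k_i-\theta,0).
\]
Both arrays satisfy \eqref{interlace}. The weighting $w_\delta$ is nonnegative, so the $w_\delta$-weight of a $j$-path is at most the sum of all the weights, which is
\[
\delta^n_1+\dots+\delta^n_n=\mu^n_1+\dots+\mu^n_j-j\theta .
\]
It remains to show that a single path has $w_\beta$-weight at most $\theta$. We claim that its part from $\gamma^k_i$ onwards, this edge included, has $w_\beta$-weight at most $\beta^k_i$. This is clear for $i=k$. For $i<k$, backward induction along the path bounds the weight by
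\[
\beta^k_i-\beta^{k-1}_i+\max(\beta^k_{i+1},\beta^{k-1}_i)=\beta^k_i .
\]
Since $\beta^k_1\le\theta$, the lemma follows.
\end{proof}

\begin{proposition}\label{KTT}
$\conekt\subset\ctrop$.
\end{proposition}

\begin{proof}
Let $h$ be a hive with boundary $(r,s,t)$, and put $r_0=t_0=0$. The sequences $r_k-r_{k-1}$ and $t_k-t_{k-1}$ are nonincreasing. To see this, add the first and third inequalities of \eqref{hive} for $i=1$, and the second and third for $i=k$.

Let $w_1$ be $-\infty$ on the slanted edges, $r_k-r_{k-1}$ on $\gamma^k_k$, and zero elsewhere. The only paths of finite weight are the horizontal lines, so $m(w_1)=r$. Let $w_2=w_\mu$, where $\mu^k_i=h^k_i-h^k_{i-1}$. Then $m(w_2)=s$ by Lemma~\ref{greene}.

To compute $m(w_1\circ w_2)$, put $\phi^k_i=h^k_i-h^{k-1}_i$ for $0\le i<k$, and $\phi^k_k=t_k-t_{k-1}$. Then
\[
\phi^k_0=r_k-r_{k-1},\qquad
w_2(\gamma^k_i)=\phi^k_i-\phi^k_{i-1}\quad(1\le i\le k),
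\]
and the third inequality of \eqref{hive} reads $\phi^{k+1}_i\le\phi^k_{i-1}$.

Follow a path in $\Gamma_0\circ\Gamma_0$. We claim that on reaching an edge $\gamma^k_i$ of the second copy it has collected weight at most $\phi^k_{i-1}$, and hence at most $\phi^k_i$ on leaving that edge. This holds for the first such edge $\gamma^k_1$, where the weight collected is $\phi^k_0$ or $-\infty$. The claim is clearly preserved by a step from $\gamma^k_i$ to $\gamma^k_{i+1}$. It is preserved by a step from $\gamma^{k+1}_i$ to $\gamma^k_i$ because $\phi^{k+1}_i\le\phi^k_{i-1}$.

Thus a path ending at sink $k$ has weight at most $t_k-t_{k-1}$, with equality for the horizontal line. A $j$-path ends at $j$ distinct sinks, so its weight is at most $t_j$, and the lowest $j$ lines attain this value. Hence $m(w_1\circ w_2)=t$.
\end{proof}

\begin{ex}
Let $n=2$ and $r_2=s_2=t_2=0$. The inequalities \eqref{hive} say that $r_1,s_1,t_1$ are the sides of a possibly degenerate triangle. The three paths of $\Gamma_0$ have $w_2$-weights $s_1$ and $\pm(t_1-r_1)$, of which $s_1$ is the largest. The three paths of finite weight in $\Gamma_0\circ\Gamma_0$ have weights $\pm t_1$ and $s_1-r_1$, of which $t_1$ is the largest.
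\end{ex}

\section{Comparison of the four cones}\label{sec:comparison}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{TB}, \ref{BKT} and~\ref{KTT} give $\ctrop=\coneb=\conekt$.
\end{proof}

The additive problem has played no part so far. It is recovered from small values of $\tau$.

\begin{proof}[Proof of Theorems~\ref{knutao} and~\ref{klyachko}]
Since $\coneb=\conekt$, it suffices to show that $\coneb=\coneho$. We have $e^{\tau K_1}e^{2\tau K_2}e^{\tau K_1}=1+2\tau(K_1+K_2)+O(\tau^2)$, and therefore
\begin{equation}\label{small}
\lim_{\tau\to0^+}\tau^{-1}H_\B(e^{\tau K_1},e^{\tau K_2})=\bigl(l(K_1),l(K_2),l(K_1+K_2)\bigr),
\end{equation}
uniformly on compact subsets of $\Her\times\Her$. By Theorem~\ref{cone}, this gives $\coneho\subset\coneb$.

Conversely, let $(r,s,t)\in\coneb$. Then $f$ vanishes identically, so for every $\tau>0$ some $K(\tau)\in\OO$ satisfies \eqref{realize}. Let $K$ be a limit point of $K(\tau)$ as $\tau\to0$. By \eqref{small}, we have $(r,s,t)=(l(K_1),l(K_2),l(K_1+K_2))\in\coneho$.
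\end{proof}

\begin{rem}
Fixing $r$ and $s$ in the equality $\ctrop=\coneho$ gives the equality of the tropical and ordinary Horn polytopes. This is the form in which Theorem~\ref{main} is established in the last section of \cite{aps}. The symplectic method of that paper also yields a tropical description of the Duistermaat--Heckman measure on the polytope. That is a separate statement, and we do not reprove it.
\end{rem}

\begin{thebibliography}{99}

\bibitem{amw}
A.~Alekseev, E.~Meinrenken, C.~Woodward, \emph{Linearization of Poisson actions and singular values of matrix products}, Ann. Inst. Fourier \textbf{51} (2001); arXiv:math/0012112.

\bibitem{apsz}
A.~Alekseev, M.~Podkopaeva, A.~Szenes, \emph{The Horn problem and planar networks}, arXiv:1207.0640.

\bibitem{aps}
A.~Alekseev, M.~Podkopaeva, A.~Szenes, \emph{A symplectic proof of the Horn inequalities}, arXiv:1410.3149.

\bibitem{aw}
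G.~D.~Appleby, T.~Whitehead, \emph{Hives determined by pairs in the affine Grassmannian over discrete valuation rings}, arXiv:1810.01748.

\bibitem{branden}
P.~Br\"and\'en, \emph{Discrete concavity and the half-plane property}, arXiv:0904.0363.

\bibitem{fulton}
W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000), 209--249.

\bibitem{greene}
C.~Greene, \emph{An extension of Schensted's theorem}, Adv. Math. \textbf{14} (1974), 254--265.

\bibitem{horn}
A.~Horn, \emph{Eigenvalues of sums of Hermitian matrices}, Pacific J. Math. \textbf{12} (1962), 225--241.

\bibitem{kamnitzer}
J.~Kamnitzer, \emph{Hives and the fibres of the convolution morphism}, Selecta Math. (N.S.) \textbf{13} (2007), 483--496.

\bibitem{klm}
M.~Kapovich, B.~Leeb, J.~J.~Millson, \emph{Convex functions on symmetric spaces, side lengths of polygons and stability inequalities for weighted configurations at infinity}, arXiv:math/0311486.

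\bibitem{Klyachko}
A.~Klyachko, \emph{Random walks on symmetric spaces and inequalities for matrix spectra}, Linear Algebra Appl. \textbf{319} (2000), 37--59.

\bibitem{KT}
A.~Knutson, T.~Tao, \emph{The honeycomb model of $\mathrm{GL}_n(\CC)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem{lindstrom}
B.~Lindstr\"om, \emph{On the vector representations of induced matroids}, Bull. London Math. Soc. \textbf{5} (1973), 85--90.

\bibitem{mpw}
A.~Moitra, A.~Postnikov, D.~Woodruff, \emph{Honeycombs and sums of Hermitian matrices, revisited}, arXiv:2607.06710.

\bibitem{speyer}
D.~E.~Speyer, \emph{Horn's problem, Vinnikov curves, and the hive cone}, Duke Math. J. \textbf{127} (2005), 395--427.

\end{thebibliography}

\end{document}
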